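\documentclass[11pt]{amsart}
\usepackage{amssymb,cite,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\bE}{\mathbf E}
\newcommand{\aver}[1]{\langle #1\rangle}

\title[One detector and one source profile]{One Detector and One Source Profile Determine the Shape and the Anisotropic Coefficients of a Two Photon Absorbing Medium}
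\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two photon absorption transport equation in a convex domain of dimension $n\ge2$. The source has one fixed angular profile on an arbitrarily small part of the boundary, only its spatial amplitude is varied, and a single detector returns one number for each amplitude. If the scattering kernel and the two photon coefficient are positive, and the latter is isotropic at the source, these data determine the domain, the full scattering kernel, and the direction dependent absorption coefficients up to a scalar gauge. The scattering need not be small, and the detector need not be known away from the source. For isotropic absorption and a known detector, positivity is needed on the boundary only, and the data determine the whole albedo operator.
\end{abstract}
\maketitle

\section{Introduction}
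This paper is about how little boundary data is needed to recover a medium with two photon absorption. Uniqueness proofs in inverse transport usually send a thin beam from every boundary point in every direction, and resolve the outgoing light in position and angle. We show that when the absorption depends on the light intensity, neither of these is necessary.

Let $\Omega\subset\bbR^n$, $n\ge2$, be bounded, open and convex, with $C^1$ boundary and outer normal $\nu$. Write $\bbS=\bbS^{n-1}$, with normalized measure $d\theta$, and equip $\Gamma_\pm=\{(x,\theta)\in\partial\Omega\times\bbS\mid\pm\nu(x)\cdot\theta>0\}$ with the measure $d\xi=|\nu\cdot\theta|\,dS(x)\,d\theta$. The photon density solves
\begin{equation}\label{eq:rte}
\begin{aligned}
\theta\cdot\nabla_xu+\big(\sigma_a(x,\theta)+\sigma_b(x,\theta)\aver u\big)u-Ku&=0&&\text{in }\Omega\times\bbS,\\
u&=f&&\text{on }\Gamma_-,
\end{aligned}
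\end{equation}
where
\[
\aver u(x)=\int_\bbS u(x,\theta)\,d\theta,\qquad Ku(x,\theta)=\int_\bbS k(x,\theta',\theta)u(x,\theta')\,d\theta'.
\]
The \emph{albedo} operator is $\cA:f\mapsto u|_{\Gamma_+}$. We fix a source profile $p(x,\theta)\ge0$ and a detector $g(x,\theta)\ge0$, neither identically zero. Our data are the numbers
\begin{equation}\label{eq:data}
\cM(a)=\int_{\Gamma_+}g\,\cA(ap)\,d\xi,\qquad a\in C(\partial\Omega),\quad 0\le a\le\delta,
\end{equation}
with $\delta>0$ as small as we like. The profile may be diffuse, $p=p(x)$, or confined to a narrow cone. The supports of $p$ and $g$ may be arbitrarily small, and no ray has to join them.

For the linear equation, $\sigma_b=0$, the full albedo operator determines $\sigma_a(x)$ and $k$ when $n\ge3$ \cite{CS}, and when $n=2$ and $k$ is small \cite{SU}. A direction dependent $\sigma_a$ is determined up to a gauge $u\mapsto\phi(x,\theta)u$ \cite{ST}. Angularly resolved data on part of the boundary are treated in \cite{Chung}. Diffuse sources with angularly averaged measurements are studied in \cite{BLM,BM,ZZ}, where the unknown is a function of $x$ alone; see also the survey \cite{Bal}.

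The closest earlier work is that of Stefanov and Zhong \cite{SZ}. They proved that the full operator $\cA$ of \eqref{eq:rte} determines $\sigma_a$, $\sigma_b$ and $k$ when $n\ge3$, the domain is known, $\operatorname{diam}(\Omega)\|k\|_\infty<1$, and $\sigma_a,\sigma_b$ do not depend on $\theta$. Internal data for this model are considered in \cite{RZ1,LRZ,RZ2}, and the last of these also solves the direct problem for large sources. Time dependent nonlinear problems are studied in \cite{LUZ,LZ}. The use of nonlinear interactions as a tool goes back to \cite{KLU}, and to \cite{FO,LLLS} for elliptic equations. Salo and Tzou \cite{SaT} showed that one linear functional of the Dirichlet-to-Neumann map determines the nonlinear term of a semilinear elliptic equation.

We prove two results. Theorem~\ref{thm:main} says that if $\sigma_b$ and $k$ are positive, then in every dimension $n\ge2$ the data \eqref{eq:data} determine $\Omega$ and $k(x,\theta',\theta)$. They also determine $\sigma_a(x,\theta)$ and $\sigma_b(x,\theta)$ up to a gauge $u\mapsto\phi(x)u$, which disappears if $\sigma_a$ is even in $\theta$. The domain and the detector have to be known only near the source, where we assume that the boundary value of $\sigma_b$ is isotropic. Theorem~\ref{thm:iso} concerns $\sigma_a(x)$ and $\sigma_b(x)$, as in \cite{SZ}, and a known detector. Then positivity is required on $\partial\Omega$ only, and $\cM$ determines $\Omega$, the operator $\cA$ near zero, $\sigma_a$, $\sigma_b$, and $k$ (on $\supp\sigma_b$ if $n=2$). Both theorems allow any subcritical scattering. In contrast to \cite{SZ}, we need continuous coefficients and some positivity; Proposition~\ref{prop:sharp} shows that the latter cannot be dropped. We do not address stability.

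The proof uses linearizations of all orders. The derivative of the detector reading with respect to a source is given by an adjoint solution $w$. Once a moment of $w$ is determined by the data, we may differentiate along the corresponding source as if we could apply it. Two sources that interact in a thin boundary layer produce a new angular profile in this sense, and we show that repeated interactions produce arbitrarily narrow ones. This enlargement resembles the saturation method of control theory \cite{AS}. With narrow beams we recover the absorption along rays and gain interior sources, and those yield $k$ and the remaining directions.

Section~\ref{sec:pre} contains the direct problem and its linearization. The main theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:vanish} treats coefficients that vanish in the interior and gives the counterexamples.

\section{Preliminaries}\label{sec:pre}
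Let $\tau_\pm(x,\theta)$ be the length of $\Omega\cap(x\pm\bbR_+\theta)$. A line that meets $\Omega$ crosses $\partial\Omega$ transversally, so $\tau_\pm$ are continuous on $(\Omega\times\bbS)\cup\Gamma_-\cup\Gamma_+$. Let $X$ be the space of bounded continuous complex functions on this set. Transport equations are understood along chords. For $\sigma\in X$, let $T_\sigma$ and $T_\sigma^t$ invert $\theta\cdot\nabla+\sigma$ and $-\theta\cdot\nabla+\sigma$, with zero data on $\Gamma_-$ and $\Gamma_+$ respectively. They are bounded on $X$, and polar coordinates give
\begin{equation}\label{eq:riesz}
\aver{|T_\sigma F|}+\aver{|T^t_\sigma F|}\le C\,I\big(\sup_\theta|F|\big),\qquad I\varrho(x):=\int_\Omega|x-y|^{1-n}\varrho(y)\,dy.
\end{equation}

\begin{definition}\label{def:adm}
A medium $(\Omega,\sigma_a,\sigma_b,k)$ is \emph{admissible} if
\begin{enumerate}
\item $\sigma_a,\sigma_b\in C(\overline\Omega\times\bbS)$ and $k\in C(\overline\Omega\times\bbS\times\bbS)$ are real, with $\sigma_b\ge0$ and $k\ge0$;
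\item the spectral radius of $T_{\sigma_a}K$ on $X$ is less than $1$.
\end{enumerate}
A \emph{detector} is a bounded continuous function $g\ge0$ on $\Gamma_+$ with $g\not\equiv0$.
\end{definition}

Let $K^t$ be the transpose of $K$. The positive operators $T_{\sigma_a}K$ and $T^t_{\sigma_a}K^t$ have the same spectral radius. Indeed, by \eqref{eq:riesz} a fixed power of either one is bounded from $L^1$ to $X$, while
\[
\|(T^t_{\sigma_a}K^t)^m1\|_{L^1}=\|(KT_{\sigma_a})^m1\|_{L^1}\le C\|(T_{\sigma_a}K)^{m-1}\|,
\]
and the roles can be exchanged. Condition (2) holds if $\operatorname{diam}(\Omega)\|k\|_\infty<1$. It also holds, whatever the size of $k$, under the physical condition $K^t1\le\sigma_a$, since then $T^t_{\sigma_a}K^t1\le1-e^{-\operatorname{diam}(\Omega)\|\sigma_a\|_\infty}$.

As an auxiliary device we put an interior source $F$ on the right-hand side of the first line of \eqref{eq:rte}, and we write $s=(f,F)\in\cP:=C_b(\Gamma_-)\times X$. Given a solution $u$, set
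\[
\sigma=\sigma_a+\sigma_b\aver u,\qquad \kappa(x,\theta',\theta)=k(x,\theta',\theta)-\sigma_b(x,\theta)u(x,\theta),
\]
\[
E(x,\theta)=\exp\Big(-\int_0^{\tau_-(x,\theta)}\sigma(x-l\theta,\theta)\,dl\Big),\qquad M=\int_{\Gamma_+}gu\,d\xi.
\]
Let $T=T_\sigma$, let $\cK$ be the scattering operator with kernel $\kappa$, and let $w$ solve
\begin{equation}\label{eq:adj}
-\theta\cdot\nabla w+\sigma w=\cK^tw,\qquad w|_{\Gamma_+}=g.
\end{equation}

\begin{lemma}\label{lem:direct}
Let the medium be admissible. For $s$ in a ball about $0\in\cP$ there is a unique small solution $u\in X$. On this ball $u$, $w$, $(1-T\cK)^{-1}$ and $(1-T^t\cK^t)^{-1}$ are bounded and holomorphic in $s$. If $f\ge0$ and $F=0$, then $u\ge0$.
\end{lemma}
\begin{proof}
The integrated equation is quadratic in $u$, with derivative $1-T_{\sigma_a}K$ at $u=0$. The holomorphic implicit function theorem gives $u$. The two inverses exist at $s=0$, hence nearby. For real data $u$ is real by uniqueness. If $f\ge0$ and $F=0$, it is the sum of the Neumann series in $T_\sigma K$, whose terms are non-negative.
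\end{proof}

\begin{lemma}\label{lem:pos}
If $k>0$ on $\partial\Omega\times\bbS\times\bbS$, or if $\inf g>0$, then at $s=0$ the function $w(x,\theta)$ lies between two positive multiples of $g(x+\tau_+\theta,\theta)+\tau_+(x,\theta)$.
\end{lemma}
\begin{proof}
At $s=0$, $w$ is a Neumann series with non-negative terms, the first of which is comparable to $g(x+\tau_+\theta,\theta)$. The rest is $T^tK^tw\le C\tau_+$. This settles the second case. In the first, $k\ge c>0$ in a collar of $\partial\Omega$, and the first term gives $\aver w\ge c$ on a ball inside the collar. One scattering in this ball gives $\aver w\ge c'$ on $\overline\Omega$, by convexity. Hence $K^tw$ is bounded below in the collar. Every ray ends there, so $T^tK^tw\ge c''\tau_+$.
\end{proof}

All the objects above are functions of $s$. A dot denotes the derivative $\partial_d$ in a direction $d=(\dot f,\dot F)\in\cP$, and $h=\dot u$. Then $\dot\sigma=\sigma_b\aver h$, $\dot\kappa=-\sigma_bh$, and
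\begin{align*}
\theta\cdot\nabla h+\sigma h-\cK h&=\dot F,& h|_{\Gamma_-}&=\dot f,\\
-\theta\cdot\nabla\dot w+\sigma\dot w-\cK^t\dot w&=-Qh,&\dot w|_{\Gamma_+}&=0,
\end{align*}
where $Qh:=\sigma_bw\aver h+\aver{\sigma_bwh}$. Integration by parts along chords gives
\begin{equation}\label{eq:green}
\dot M=\int_{\Gamma_-}w\dot f\,d\xi+\int_{\Omega\times\bbS}w\dot F\,dx\,d\theta.
\end{equation}
The \emph{ballistic part} of $h$ is the solution $b$ of $\theta\cdot\nabla b+\sigma b=\dot F$, $b|_{\Gamma_-}=\dot f$. The next lemma controls all the limits that we will take.

\begin{lemma}\label{lem:approx}
Let $\varrho=\sup_\theta(|\cK b|+|Qb|)$, so that $\varrho\le C\aver{|b|}$, and let $r=n-\frac12$. Uniformly in $s$,
\[
\|h-b-T\cK b\|_X+\|\dot w+T^tQb\|_X+\sup_\ell\int_\ell\aver{|h-b|}\le C\|\varrho\|_{L^r(\Omega)},
\]
where $\ell$ runs over the chords of $\Omega$.
\end{lemma}
\begin{proof}
The integral of $|x-y|^{1-n}$ over $x\in\ell$ is $O(\operatorname{dist}(y,\ell)^{2-n})$, with a logarithm if $n=2$. Since $(n-2)r'<n-1$, H\"older's inequality gives $\int_\ell I\varrho\le C\|\varrho\|_{L^r}$. By \eqref{eq:riesz}, $\aver{|T\cK b|}$ and $\aver{|T^tQb|}$ are at most $CI\varrho$. The identity
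\[
h-b-T\cK b=(1-T\cK)^{-1}T\cK(T\cK b)
\]
therefore bounds the first term, and then the third. The second follows from
\[
\dot w+T^tQb=-(1-T^t\cK^t)^{-1}\big(T^tQ(h-b)+T^t\cK^tT^tQb\big).\qedhere
\]
\end{proof}

\section{Main theorem}\label{sec:main}
We compare two admissible media $(\Omega_j,\sigma_{a,j},\sigma_{b,j},k_j)$ with detectors $g_j$, $j=1,2$. Let $G\subset\bbR^n$ be open; it is the region to which we have access, and it may be an arbitrarily small ball. Let $0\le p\in C^1_c(G\times\bbS)$. A boundary point $y$ is \emph{illuminated} if $p(y,\theta)>0$ for some incoming $\theta$. We use the following assumptions.
\begin{enumerate}
\item[(A1)] $\Omega_1\cap G=\Omega_2\cap G$, $g_1=g_2$ over $G$, and some point is illuminated.
\item[(A2)] $\sigma_{b,j}>0$ on $\partial\Omega_j\times\bbS$, and $\sigma_{b,j}(y,\theta)$ is independent of $\theta$ for $y\in\partial\Omega_j\cap G$.
\item[(A3)] Either $k_j>0$ on $\partial\Omega_j\times\bbS\times\bbS$ for $j=1,2$; or $G=\bbR^n$, $p>0$ on $\Gamma_-$ and $\inf g_j>0$.
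\end{enumerate}

\begin{theorem}\label{thm:main}
Let $n\ge2$. Assume \textup{(A1)} and \textup{(A2)}, and let $\sigma_{b,j}$ and $k_j$ be positive everywhere. If $\cM_1=\cM_2$, then $\Omega_1=\Omega_2=:\Omega$ and
\begin{equation}\label{eq:gauge}
k_2=k_1,\qquad\sigma_{a,2}=\sigma_{a,1}-\theta\cdot\nabla\log\phi,\qquad\sigma_{b,2}=\sigma_{b,1}/\phi
\end{equation}
for a positive function $\phi\in C^1(\overline\Omega)$ equal to $1$ at the illuminated points. If the $\sigma_{a,j}$ are even in $\theta$, the two media coincide.
\end{theorem}

The gauge cannot be removed. If \eqref{eq:gauge} holds with such a $\phi$ and $g_2=g_1/\phi$, then $u_2=\phi u_1$ and the data agree. In the rest of this section we assume only (A1)--(A3) and $\cM_1=\cM_2$. Positivity in the interior is used at the very end.

\subsection{Quantities determined by the data}
Consider the ring of formal series $\sum_{m\ge0}P_m$, where $P_m$ is a homogeneous polynomial of degree $m$ on the vector space $\cP_1\times\cP_2$. Give it the topology of pointwise convergence of each $P_m$. Multiplication is continuous, and so are directional derivatives, by polarization. Let $\cJ$ be the closed ideal generated by the Taylor series at $0$ of
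\begin{equation}\label{eq:gen}
\partial_{d^1}\cdots\partial_{d^m}\big(M_1(s_1)-M_2(s_2)\big),\qquad m\ge0,
\end{equation}
where both components of $d^i$ equal $(a_ip,0)$, with $a_i$ continuous.

\begin{definition}
A pair $\Phi=(\Phi_1(s_1),\Phi_2(s_2))$ of functions holomorphic near $0$ is \emph{shared} if the Taylor series of $\Phi_1(s_1)-\Phi_2(s_2)$ lies in $\cJ$. A direction $d=(d_1,d_2)\in\cP_1\times\cP_2$ is \emph{available} if $\partial_dM=(\partial_{d_1}M_1,\partial_{d_2}M_2)$ is shared.
\end{definition}

An expression without the index $j$, such as $w(x,\theta)$, stands for the pair of its values in the two media. A direction written without the index is read in the same way.

\begin{lemma}\label{lem:shared}
\begin{enumerate}
\item Shared pairs form an algebra and satisfy $\Phi_1(0)=\Phi_2(0)$. If this value is not zero, then $1/\Phi$ is shared.
\item If shared pairs converge pointwise and boundedly on a fixed ball, their limit is shared.
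\item If $\Phi$ is shared and $d$ is available, then $\partial_d\Phi$ is shared.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\cM_1=\cM_2$, the functions \eqref{eq:gen} vanish at $0$ when all $a_i\ge0$, and hence for all $a_i$ by multilinearity. Thus every element of $\cJ$ has zero constant term. The rest of (1) holds because $\cJ$ is an ideal, and (2) follows from Cauchy's formula. For (3), note that $\cJ$ is stable under the derivatives $\partial_{d^i}$. They commute with $\partial_d$, and $\partial_d(M_1-M_2)\in\cJ$, so $\partial_d$ maps every generator into $\cJ$. By the Leibniz rule and continuity, $\partial_d\cJ\subset\cJ$.
\end{proof}

We use this lemma without further mention. All limits below are pointwise and bounded on the ball of Lemma~\ref{lem:direct}. In particular, integrals of bounded continuous families of shared pairs are shared, and so are their derivatives along rays when these are bounded.

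\subsection{Recovery of the angular resolution}
\begin{proposition}\label{prop:window}
We have $\sigma_{b,1}=\sigma_{b,2}$ at the illuminated points. There is a non-empty open set $U\subset\Gamma_-$ over $G$ such that $w(y,\theta)$ is shared for all $(y,\theta)\in U$.
\end{proposition}

Let $N$ be a small open set of illuminated points. A continuous orthonormal frame over $N$ whose last vector is $-\nu$ identifies the incoming directions with $\bbS_+=\{\theta_n>0\}$. On $\bbS_+$ we use the slope $v\in\bbR^{n-1}$:
\[
\theta=(v,1)/\omega,\qquad\omega=(1+|v|^2)^{1/2}=1/\theta_n,\qquad d\theta=c_n\omega^{-n}dv.
\]
For $z\in L^1(\bbS_+)$ put $[z]_y=\int_{\bbS_+}w(y,\theta)z(\theta)\theta_n\,d\theta$. A continuous map $N\ni y\mapsto z_y\in C_b(\bbS_+)$ is a \emph{shared field} if $[z_y]_y$ is shared for all $y$. By \eqref{eq:green}, this holds if and only if $(az,0)$ is available for all $a\in C_c(N)$. In particular $p$ is a shared field.

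Let $W$ be real, continuous and homogeneous of degree $-1$ on $\bbR^{n-1}\setminus0$. Define
\[
\cW z(\theta)=\omega\int_{\bbS_+}W(v-\tilde v)z(\tilde\theta)\,d\tilde\theta,\qquad z'*_Wz=z'\,\cW z+z\,\check\cW z',
\]
where $\check\cW$ corresponds to $W(-v)$.

\begin{lemma}\label{lem:layer}
Let $z$ be a shared field, $y\in N$ and $z'\in L^\infty(\bbS_+)$. In each of the following cases there are available directions $d_\eps$ with $\partial_{d_\eps}[z']_y\to\sigma_b(y)[z'']_y$ as $\eps\to0$:
\begin{enumerate}
\item $n\ge3$ and $z''=z'*_Wz_y$;
\item $n=2$ and $z''=z'*_Wz_y$ with $W(v)=1/v$, provided that $z'$ and the $z_{y'}$, for $y'$ near $y$, are supported in two disjoint compact subsets of $\bbS_+$;
\item $n=2$ and $z''=\theta_nz'z_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
It is enough to obtain each limit up to a non-zero numerical factor. Use coordinates centered at $y$ and adapted to the frame. For $a\in C_c(\bbR^{n-1})$ take $\dot F=0$ and $\dot f=a_\eps z$, where $a_\eps(x)=\eps^{-1}a(x'/\eps)$ for $x=(x',x_n)\in\partial\Omega$ near $0$, and $a_\eps=0$ elsewhere. The ballistic part is supported on lines that pass within $C\eps$ of $0$, so
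\begin{equation}\label{eq:decay}
\aver{|b|}(x)\le C\eps^{-1}(1+|x|/\eps)^{1-n}.
\end{equation}
For $x_n>0$, the bounded functions $\eps b(\eps x,\tilde\theta)$ tend to $a(x'-x_n\tilde v)z_y(\tilde\theta)$ if $\tilde\theta_n>0$, and to $0$ if $\tilde\theta_n<0$.

(1) Choose $a$ with $\int_0^\infty a(tv)\,dt=W(v)$. By \eqref{eq:decay}, $\|\varrho\|_{L^r}=O(\eps^{n/r-1})\to0$. In $T^tQb(y,\theta)$ parametrize the ray by $\eps t\theta$. Then \eqref{eq:decay} provides the integrable majorant $C(1+t)^{1-n}$, and $\int_0^\infty a(t\theta_n(v-\tilde v))\,dt=\omega W(v-\tilde v)$. Lemma~\ref{lem:approx} and (A2) give
\begin{equation}\label{eq:layer}
\dot w(y,\theta)\to-\sigma_b(y)\,\omega\int_{\bbS_+}W(v-\tilde v)z_y(\tilde\theta)\big(w(y,\theta)+w(y,\tilde\theta)\big)\,d\tilde\theta
\end{equation}
boundedly. Integrate against $z'\theta_n\,d\theta$.

(2) Choose $a$ odd with $\int_0^\infty a=1$. For $\theta\in\supp z'$ the support condition gives $b(\eps t\theta,\cdot)=0$ when $t\ge C$. Thus \eqref{eq:layer} holds again once we know that $\|\varrho\|_{L^r}\to0$. For $x\in\Omega$ and $\psi\in C(\bbS)$,
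\begin{equation}\label{eq:moment}
\aver{b\psi}(x)=\frac1{2\pi}\int_{\partial\Omega}a_\eps(y')z_{y'}(\tilde\theta)E(x,\tilde\theta)\psi(\tilde\theta)\frac{|\nu(y')\cdot\tilde\theta|}{|x-y'|}\,dS(y'),\qquad\tilde\theta=\frac{x-y'}{|x-y'|}.
\end{equation}
The measures $a_\eps dS$ are bounded and tend weakly to zero. Hence \eqref{eq:moment} tends to zero, uniformly for $\psi$ in a compact set, and $\varrho(x)\to0$. Since $\varrho\le C/|x|\in L^{3/2}$, the claim follows.

(3) Choose $a$ with $\int a=1$. Now $\|\varrho\|_{L^r}=O(1)$ and $|Qb(t\theta,\theta)|\le C/(\eps+t)$. By \eqref{eq:moment}, $t\,Qb(t\theta,\theta)\to\pi^{-1}\sigma_b(y)\theta_nz_y(\theta)w(y,\theta)$ as $t\to0$ and $\eps/t\to0$. Therefore $-\dot w(y,\theta)/\log(1/\eps)$ converges boundedly to the same limit.
\end{proof}

For $n\ge3$ we have to find concentrated functions in the non-associative algebra generated by $p$. Below, $L^1$ means $L^1(\bbS_+,d\theta)$. We note two properties of $\cW$ when $n\ge3$. It is bounded on $L^1$, because $\int\omega^{1-n}|v-\tilde v|^{-1}dv\le C$. Also, the map $\theta\mapsto\omega W(v-\cdot)\in L^1$ extends continuously to $\overline{\bbS}_+$, with the constant value $W(e)$ at a point $(e,0)$ of the equator. Indeed, the kernel is bounded where $|v-\tilde v|\ge\omega/2$, and the rest has norm $O(1/\omega)$. Thus $\cW$ maps $L^\infty$ into $C(\overline\bbS_+)$, and it takes weak-$*$ null sequences to uniformly null ones.

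\begin{lemma}\label{lem:algebra}
Let $n\ge3$ and $0\le p\in C^1(\overline\bbS_+)$, $p\not\equiv0$. Let $Z$ be the $L^1$ closure of the smallest real vector space that contains $p$ and is closed under all the products $*_W$. There is a non-empty open set $O\subset\bbS_+$, every non-empty open subset of which contains the support of a non-zero non-negative element of $Z$.
\end{lemma}
\begin{proof}
We construct elements of $Z$ that oscillate in $v_1$, cut them off, and remove the oscillation by squaring. Put $Z_b=Z\cap L^\infty$, a Banach space in the supremum norm. We have $\|z'*_Wz\|_{L^1}\le C\|z'\|_{L^1}\|z\|_{L^\infty}$, and the same with the factors exchanged. Approximating one factor at a time shows that $Z_b$ is closed under $*_W$.

\emph{Step 1: a singular product.} Let $Rz=c_n\int z\,\omega^{-n}dv_2\cdots dv_{n-1}$, a function of $v_1$. Then $R\omega\le C(1+v_1^2)^{-1/2}$. Since $\int\omega R|z|\,d\theta=\int|z|R\omega\,d\theta$, the operator $\omega R$ is bounded on $L^1$. Let $R_e$ be the corresponding integral over the hyperplanes normal to a unit vector $e\in\bbR^{n-1}$. Rotations act strongly continuously on $L^1$, so $\omega R_e$ is strongly continuous in $e$. If $\pi_j$ are continuous probability densities concentrating at $(1,0,\dots,0)$, then $\cW_j=\int\omega R_e\,\pi_j(e)\,de$ are uniformly bounded and converge strongly to $\omega R$. The operator $\cW_j$ corresponds to the even non-negative kernel $W_j(v)=|v|^{-1}\int_{e\perp v}\pi_j$. Hence
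\[
z'\circ z:=\omega(z'Rz+zRz')\in Z\qquad\text{for }z,z'\in Z_b.
\]

\emph{Step 2: a rapidly decreasing element.} Solve $\partial_tA=R(pe^{-\omega A})$, $A(0,v_1)=0$. The right-hand side is bounded, non-negative, $C^1$ in $(A,v_1)\in[0,\infty)\times\bbR$, and non-increasing in $A$. So $A$ is $C^1$ and $t\partial_tA\le A$. We claim that $q=pe^{-\omega A(t,\cdot)}$ lies in $Z_b$ for each $t>0$.

The equation $\partial_tz=-\frac12z*_{W_j}z=-z\,\cW_jz$, $z(0)=p$, is an ODE in $Z_b$. Its solution is $pe^{-B_j}$, where $\partial_tB_j=\cW_j(pe^{-B_j})$ and $B_j\ge0$, so it exists for all $t\ge0$. The function $B=\omega A$ solves the same equation with $\omega R$ in place of $\cW_j$. Therefore
\[
\|B_j(t)-B(t)\|_{L^1}\le\int_0^t\Big(C\|B_j-B\|_{L^1}+\|(\cW_j-\omega R)(pe^{-B})\|_{L^1}\Big)\,dt'.
\]
By Gronwall's inequality $B_j\to B$ in $L^1$, which proves the claim.

\emph{Step 3: a commutator.} Put $\mu=\omega Rq\le\omega A/t$. Then every $\mu^mq$ is bounded and continuous. On a hyperplane $v_1=\text{const}$ where $q\not\equiv0$, let $\bE\psi=R(\psi q)/Rq$. The moments $e_m=\bE\mu^m=R(\omega\mu^{m-1}q)$, $m\ge1$, extend by the last formula to continuous functions of $v_1\in\bbR$ that tend to zero at infinity. They vanish where $A=0$ and are $C^1$ where $A>0$. We have
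\[
(\psi'q)\circ(\psi q)=\mu(\psi'\bE\psi+\psi\bE\psi')\,q.
\]
So the space of polynomials $\psi$ in $\mu,e_1,e_2,\dots$ with $\psi q\in Z$ contains $1$ and $\mu$. It is invariant under $L_1\psi=\mu(\psi+\bE\psi)$ and $L_\mu\psi=\mu(e_1\psi+\mu\bE\psi)$, and hence under $\Lambda=L_1L_\mu-L_\mu L_1$. Using $L_\mu=e_1L_1+(\mu^2-e_1\mu)\bE$, we compute
\[
\Lambda\psi=(\mu^3-2e_1\mu^2+e_2\mu)\,\bE\psi-(\mu^2-e_1\mu)\,\bE(\mu\psi).
\]
Thus $\Lambda\psi$ depends only on $(\bE\psi,\bE(\mu\psi))$, and $\Lambda$ acts on this vector by the matrix
\[
\begin{pmatrix}e_3-e_1e_2&e_1^2-e_2\\ e_4-2e_1e_3+e_2^2&e_1e_2-e_3\end{pmatrix}.
\]
The trace is zero, so $\Lambda^3=D\Lambda$, where $-D(v_1)$ is the determinant. With $\zeta=q\,\Lambda1$ we get $D^m\zeta\in Z$ for all $m\ge0$. By polynomial approximation and the monotone class theorem,
\begin{equation}\label{eq:borel}
\rho(D)\,\zeta\in Z_b\qquad\text{for every bounded real Borel function }\rho.
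\end{equation}

\emph{Step 4: $D\not\equiv0$ for large $t$.} In terms of the central moments $m_i=\bE(\mu-e_1)^i$,
\[
D=(e_1m_2+m_3)^2+m_2\,(e_1^2m_2-m_4-m_2^2).
\]
Fix a hyperplane on which $p\not\equiv0$. There $A\to\infty$ as $t\to\infty$. By homogeneity we may replace $\mu$ with $\omega$ to find the sign of $D$. The law of $\omega$ is proportional to $e^{-A\lambda}d\gamma(\lambda)$, where $\gamma$ is a fixed finite measure on $[1,\infty)$ without atoms. Let $\lambda_0=\min\supp\gamma$ and $\delta>0$. Writing $2m_2$ as the double integral of $(\lambda-\lambda')^2$ and restricting it to $[\lambda_0,\lambda_0+\delta/8]^2$, we get $m_2\ge c_\delta e^{-\delta A/4}$. The range $\lambda>\lambda_0+\delta$ contributes $O(e^{-\delta A/2})$ to each moment. As $\delta$ is arbitrary, $e_1\to\lambda_0$ and $m_2\to0$, and the bound $m_4\le\delta^2m_2+O(e^{-\delta A/2})$ gives $m_4=o(m_2)$. Hence $D>0$ on this hyperplane for large $t$. We fix such a $t$.

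\emph{Step 5: oscillations.} Since $D\to0$ at infinity, there is an open interval of $v_1$ on which $D\ne0$ and $D'\ne0$. On each hyperplane $\Lambda1$ is a monic cubic in $\mu$. So there is a ball $O$ over this interval on which $p>0$ and $\zeta\ne0$. The image of $d\theta$ under $D$ has a non-trivial non-atomic part. Choose Borel functions $\rho_j$ that vanish at its atoms, equal $\pm1$ elsewhere, and are mutually orthogonal (Rademacher functions). Then $z_j=\rho_j(D)\zeta$ is a weak-$*$ null sequence in $Z_b$ by \eqref{eq:borel}, and $\rho_j(D)^2=1$ almost everywhere on $O$.

\emph{Step 6: cutting off.} Consider the weak-$*$ null sequences in $L^\infty$ whose distance to $Z_b$ in the supremum norm tends to zero. The real functions $\chi\in C(\overline\bbS_+)$ that multiply this class into itself form a closed unital algebra. It contains every $\cW p$, because $z*_Wp=z\,\cW p+p\,\check\cW z$, and the last term tends uniformly to zero along such a sequence.

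The functions $\cW p$ separate any slope $v^0$ with $p(v^0)>0$ from all other points of $\overline\bbS_+$. To see this, write
\[
\cW p(v)=c_n\omega(v)\int_{|e|=1}W(e)Y_e(v)\,de,\qquad Y_e(v)=\int_0^\infty(p\,\omega^{-n})(v-le)\,l^{n-3}dl.
\]
As a functional of $W$, this has a continuous density, whereas at the equator it is a non-zero point mass. If $v^1\ne v^0$ is not separated from $v^0$, then $\omega(v^0)Y_e(v^0)=\omega(v^1)Y_e(v^1)$ for all $e$. For $e$ pointing from $v^0$ to $v^1$ we have $Y_e(v^1)>Y_e(v^0)$ and $Y_{-e}(v^0)>Y_{-e}(v^1)$. This forces both $\omega(v^0)>\omega(v^1)$ and $\omega(v^1)>\omega(v^0)$, a contradiction. By the Stone--Weierstrass theorem, the algebra contains $C_c(O)$.

Let $0\le\psi\in C_c(O)$, $\psi\not\equiv0$, and $\chi=\psi/\zeta$. The distance from $\chi z_j=\rho_j(D)\psi$ to $Z_b$ tends to zero, and $\circ$ is bounded from $L^\infty\times L^\infty$ to $L^1$. Since $\rho_j(D)$ depends on $v_1$ only,
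\[
(\chi z_j)\circ(\chi z_j)=2\omega\,\psi\,R\psi
\]
for all $j$. This function therefore lies in $Z$. It is non-negative and has the same support as $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
Apply Lemma~\ref{lem:layer} repeatedly with $z=p$, using (1) with $W=1/|v|$, or (3). We obtain non-zero functions $z^{(m)}\ge0$ such that $\sigma_b(y)^m[z^{(m)}]_y$ is shared. At $s=0$ the functions $w_1(y,\cdot)$ and $w_2(y,\cdot)$ are comparable. Indeed, the expressions in Lemma~\ref{lem:pos} coincide for short chords by (A1), and they lie between positive constants for the others. Hence the powers $(\sigma_{b,1}(y)/\sigma_{b,2}(y))^m$ stay between positive constants, and $\sigma_{b,1}(y)=\sigma_{b,2}(y)$. We may now drop this factor in Lemma~\ref{lem:layer}.

\emph{The case $n\ge3$.} By induction, all iterated products of $p$ are shared fields. So $[z]_y$ is shared for every $z$ in the space $Z$ generated by $p_y$. By Lemma~\ref{lem:algebra} and the continuity of $w$, for each $y\in N$ the pair $w(y,\theta)$ is shared for an open set of $\theta$. Let $\{O_i\}$ be a countable base of $\bbS_+$. The sets of those $y$ for which $w(y,\cdot)$ is shared on $O_i$ are closed and cover $N$. By Baire's theorem one of them has an interior point.

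\emph{The case $n=2$.} Write $v=\tan\alpha$, $|\alpha|<\pi/2$, and represent a field $z$ by $\psi=z\cos\alpha$. Up to constants, the products in (3) and (2) of Lemma~\ref{lem:layer} become
\[
\psi'\psi\quad\text{and}\quad\psi'H\psi-\psi H\psi',\qquad H\psi(\alpha)=\int\frac{\psi(\beta)\,d\beta}{\sin(\alpha-\beta)}.
\]
Put $q=p\cos\alpha$, which vanishes at $\alpha=\pm\pi/2$. By Sard's theorem and the implicit function theorem, after shrinking $N$ there is an open interval $J\Subset(0,\infty)$ with the following property. For $(y,t)\in N\times J$, the solutions of $q(y,\alpha)=t$ are $\alpha_1(y,t)<\dots<\alpha_L(y,t)$, where $L\ge1$, and $\alpha_i$ and $\partial_t\alpha_i\ne0$ are continuous. We use $(y,t,i)$ as coordinates on $q^{-1}(J)$.

The real shared fields in $C_0(q^{-1}(J))$ form a closed algebra. All powers of $q$ are shared, so this algebra contains $C_0(N\times J)$. At each $(y,t)$, call two indices equivalent if the algebra does not separate them. Separation is an open condition, so near a point where the number of classes is maximal, the partition is constant. Shrink $N\times J$ to such a neighborhood and fix a class $\mathcal I$. By the Stone--Weierstrass theorem, the algebra contains $\chi(y,t)\mathbf 1_{\mathcal I}(i)$ for all real $\chi\in C_c(N\times J)$. It suffices to prove that $\mathcal I$ has one element, for then $w$ is shared on that branch.

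Apply the second product to two such fields with disjoint supports in $t$. The result lies in the algebra, so it does not separate the indices in $\mathcal I$. Fix $y$, drop it from the notation, and let one of the fields concentrate at $t$. We find that
\[
H_t(\alpha)=\sum_{i\in\mathcal I}\frac{|\alpha_i'(t)|}{\sin(\alpha-\alpha_i(t))}
\]
is constant on $C_{t'}=\{e^{\mathrm i\alpha_i(t')}\mid i\in\mathcal I\}$ whenever $t'\ne t$. Here we regard $H_t$ as an odd rational function of $e^{\mathrm i\alpha}$. Its poles are the points of $\pm C_t$, and they are simple.

By L\"uroth's theorem, the field generated over $\mathbb C$ by all the $H_t$ is $\mathbb C(\Theta)$ for one rational function $\Theta$. Since $\Theta$ is a rational expression in finitely many $H_t$, it is constant on $C_{t'}$ and on $-C_{t'}$ for all but finitely many $t'$, and by continuity for all. Fix $t$. After a M\"obius transformation, $\Theta=\infty$ on $C_t$. As $H_t$ is a rational function of $\Theta$, the poles of $\Theta$ are simple and lie in $\pm C_t$. If $\Theta$ were infinite on $-C_t$ as well, each odd function $H_{t'}$, $t'\ne t$, would take equal values on $\pm C_t$ and so vanish there. This is false for $t'$ near $t$. Hence
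\[
\Theta=c_0+\sum_{i\in\mathcal I}c_i\cot\frac{\alpha-\alpha_i(t)}2,\qquad c_i\ne0.
\]
Evaluate $(t'-t)\Theta$ and $(t'-t)H_t$ on $C_{t'}$ and let $t'\to t$. We see that $c_i/\alpha_i'(t)$ and $\operatorname{sgn}\alpha_i'(t)$ do not depend on $i$. So the $c_i$ are positive multiples of one number, and $\Theta$ is injective on the arc $\pi/2\le\alpha\le3\pi/2$. This arc contains $-C_t$, on which $\Theta$ is constant. Thus $\mathcal I$ has one element.
\end{proof}

\subsection{Recovery of the chords and of the absorption along them}
Let $U\subset\Gamma_-$ be any open set over $G$ on which $w$ is shared. By \eqref{eq:green}, $(\dot f,0)$ is available for all $\dot f\in C_c(U)$. Define the open sets
\[
\cO=\{(y+t\theta,\theta)\mid(y,\theta)\in U,\ 0<t<\tau_{+,1}(y,\theta)\},\qquad\cO_+=\{(x,\theta)\in\cO\mid\min\sigma_{b,1}(x,\cdot)>0\},
\]
and let $V\subset\Omega_1$ be the projection of $\cO_+$. By (A2), each chord of $\cO$ lies in $\cO_+$ near its two ends.

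\begin{proposition}\label{prop:rays}
We have $\tau_{+,1}=\tau_{+,2}$ on $U$, and $\sigma_bE$ is shared on $\cO$. There is a positive $\phi\in C^1(V)$ such that, on $\cO_+$,
\begin{equation}\label{eq:phi}
\sigma_{b,1}=\phi\,\sigma_{b,2},\qquad\log\phi(x)=\int_0^{\tau_-(x,\theta)}(\sigma_{a,1}-\sigma_{a,2})(x-l\theta,\theta)\,dl.
\end{equation}
With the pair $\varphi=(1,\phi)$, both $\varphi w$ and $\tilde\sigma=\sigma+\theta\cdot\nabla\log\varphi$ are shared on $\cO_+$.
\end{proposition}
\begin{proof}
Fix $(y,\theta_0)\in U$, and choose coordinates with $y=0$ and $\theta_0=(0,\dots,0,1)$. Write $E(t)$, $w(t),\dots$ for the values at $(t\theta_0,\theta_0)$, and let $v$ be the slope in these coordinates. We send a thin beam across this ray at a small angle. Take continuous $\chi,\psi\ge0$ on $\bbR^{n-1}$, with $\chi$ supported in the unit ball, $\chi(0)>0$, and $\psi\not\equiv0$ supported in $1\le|v|\le2$. For $0<\delta<t_0$ put
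\[
b^0(x,\theta)=\eps^{1-n}\chi\Big(\frac{x'+(t_0-x_n)v}{\delta\eps}\Big)\psi\Big(\frac v\eps\Big)\quad\text{if }\theta_n>0,
\]
and $b^0=0$ otherwise. This function is constant along lines. For small $\eps$ we have $\dot f=b^0|_{\Gamma_-}\in C_c(U)$, with ballistic part $b=Eb^0$. The density $\aver{|b|}$ is bounded and supported in a tube of radius $O(\eps)$, so $\|\varrho\|_{L^r}\to0$. On the axis, $b^0(t\theta_0,\theta)\,d\theta$ converges to $a(t)\delta_{\theta_0}$, where $a\ge0$ is supported in $|t-t_0|\le\delta$. We normalize $\psi$ so that $\int a=1$. With $\Pi=\sigma_bE^2w$, Lemma~\ref{lem:approx} gives
\begin{equation}\label{eq:pencil}
\dot w(t)\to-\frac2{E(t)}\int_t^{\tau_+}\Pi\,a\,dl,\qquad\dot E(t)\to-E(t)\int_0^t\sigma_bE\,a\,dl.
\end{equation}

Take $t=0$ and let $\delta\to0$. Then $\Pi(t_0)$, extended by zero beyond the end of the chord, is shared for $t_0\ne\tau_{+,1},\tau_{+,2}$. At $s=0$ it is positive just before the end of the chord, by (A2) and Lemma~\ref{lem:pos}. So the two chords have the same length. Next take $t>t_0+\delta$ close to the end. By \eqref{eq:pencil}, $\dot\Pi(t)\to-2\Pi(t)\int\sigma_bEa$. Dividing by $\Pi(t)$ and letting $\delta\to0$, we see that $(\sigma_bE)(t_0)$ is shared.

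In particular $\sigma_{b,2}>0$ on $\cO_+$, and $E/(E|_{s=0})$ is shared there. Its logarithmic derivative along the ray is $-\sigma_b\aver u$, which is thus shared too. Given $x\in V$, choose $0\le\dot f\in C_c(U)$ positive on a ray through $x$. At $s=0$ we get $\aver{h_j}(x)>0$ and
\[
\sigma_{b,1}(x,\theta)\aver{h_1}(x)=\sigma_{b,2}(x,\theta)\aver{h_2}(x)\qquad\text{whenever }(x,\theta)\in\cO_+.
\]
So $\phi=\sigma_{b,1}/\sigma_{b,2}$ depends on $x$ only. It equals $E_2/E_1$ at $s=0$, which is \eqref{eq:phi}. Locally $\log\phi$ has continuous derivatives in an open set of directions, so it is $C^1$. Finally, $\varphi\sigma_b$ is the same positive number in both media. Hence $E/\varphi$ and $\varphi w=\Pi/\big((\sigma_bE)(E/\varphi)\big)$ are shared, and so is $\tilde\sigma=-\theta\cdot\nabla\log(E/\varphi)$.
\end{proof}

\subsection{Recovery of $k$ and of the remaining directions}
\begin{proposition}\label{prop:local}
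Let $(x,\theta_0)\in\cO_+$ and $\eta\in\bbS$. The following pairs are shared:
\[
\kappa(\eta):=\kappa(x,\theta_0,\eta),\qquad\lambda(\eta):=\varphi(x)\sigma_b(x,\eta)\kappa(\eta),\qquad\Psi(\eta):=\sum_\pm\lambda(\pm\eta)\,\varphi(x)w(x,\pm\eta).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:green}, $(0,\varphi\psi)$ is available for every $\psi\in C_c(\cO_+)$. If $b^0\in C^1_c(\cO_+)$, then $b=\varphi b^0$ is the ballistic part for
\begin{equation}\label{eq:blob}
\dot f=0,\qquad\dot F=\varphi\,(\theta\cdot\nabla b^0+\tilde\sigma b^0).
\end{equation}
This direction depends on $s$, but differentiation along it still preserves shared pairs. Indeed, by partitions of unity, $\tilde\sigma b^0$ is for each $s$ a uniform limit of finite sums $\sum_i\tilde\sigma(x_i,\theta_i)\psi_i$, bounded uniformly in $s$. Here the $\psi_i\in C_c(\cO_+)$ are independent of $s$, and the coefficients are shared.

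Take $b^0(x',\theta)=\eps^{-1}a((x'-x)/\eps)\psi_\eps(\theta)$, where $a\in C^1_c(\bbR^n\setminus0)$ and the $\psi_\eps$ are smooth probability densities with supports shrinking to $\theta_0$. Then $\|\varrho\|_{L^r}=O(\eps^{n/r-1})\to0$, and $b$ and $\dot F$ vanish at $x$. Put $\beta(\eta)=\int_0^\infty a(-l\eta)\,dl$, which can be any function in $C^1(\bbS)$. By Lemma~\ref{lem:approx}, uniformly in $\eta$,
\begin{equation}\label{eq:bloblim}
\begin{aligned}
h(x,\eta)&\to\varphi(x)\beta(\eta)\kappa(\eta),\\
\dot w(x,\eta)&\to-\varphi(x)\beta(-\eta)\big((\sigma_bw)(x,\eta)+(\sigma_bw)(x,\theta_0)\big).
\end{aligned}
\end{equation}
The derivative of $\tilde\sigma(x,\theta_0)$ tends to $(\varphi\sigma_b)(x,\theta_0)\int\beta\kappa\,d\eta$. As $\beta$ is arbitrary, $\kappa(\eta)$ is shared. Its derivative tends to $-\beta(\eta)\lambda(\eta)$, so $\lambda(\eta)$ is shared. By \eqref{eq:adj},
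\[
\varphi(x)\int_\bbS\kappa(\eta)w(x,\eta)\,d\eta=\big(\tilde\sigma\varphi w-\theta\cdot\nabla(\varphi w)\big)(x,\theta_0)
\]
is shared. By \eqref{eq:bloblim}, the derivative of the left-hand side tends to
\[
-\int_\bbS\beta(\eta)\Big(\Psi(\eta)+\kappa(-\eta)\,(\varphi\sigma_b)(x,\theta_0)\,(\varphi w)(x,\theta_0)\Big)\,d\eta.
\]
The second term in the integrand is shared, and therefore so is $\Psi(\eta)$.
\end{proof}

The pair $\Psi$ mixes the directions $\eta$ and $-\eta$. They can be separated at the boundary, where one of them is outgoing.

\begin{corollary}\label{cor:end}
Let $y\in G$ be an endpoint of a chord of $\cO$, and suppose that $\phi\to1$ at $y$ along this chord. By \eqref{eq:phi}, this always holds at the initial point. Then $w(y,\eta)$ is shared for every incoming $\eta$.
\end{corollary}
\begin{proof}
Let $x\to y$ along the chord in Proposition~\ref{prop:local}. Since $w(y,-\eta)=g(y,-\eta)$ is the same number in both media, $\lambda(\eta)$ and $\lambda(\eta)w(y,\eta)$ are shared. In the first case of (A3), $\lambda(\eta)\ne0$ at $s=0$, and we divide. In the second case, differentiate the product along $(a_\eps p,0)$, where $0\le a_\eps\le1$, $a_\eps(y)=1$, and the supports shrink to $y$. Then $\aver{|b|}\to0$ boundedly in $\Omega$, so $\dot w(y,\eta)\to0$ by Lemma~\ref{lem:approx}. On the other hand, $\dot\lambda(\eta)=-\sigma_b(y)^2p(y,\eta)$ is the same non-zero number in both media.
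\end{proof}

\begin{corollary}\label{cor:domain}
We have $\Omega_1=\Omega_2$. One can take for $U$ the set of all incoming directions over an open subset of $\partial\Omega$, and then every point of $\Omega$ lies on a chord of $\cO$.
\end{corollary}
\begin{proof}
Start with the set $U$ of Proposition~\ref{prop:window} and enlarge it by applying Corollary~\ref{cor:end} at the initial points. A convex domain is the union of the open chords issuing from one boundary point, and these agree by Proposition~\ref{prop:rays}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assumption (A3) holds. Take $U$ as in Corollary~\ref{cor:domain}. Since $\sigma_b>0$, we have $V=\Omega$. Let $x\in\Omega$ and choose $(x,\theta_0)\in\cO_+$. At $s=0$, Proposition~\ref{prop:local} shows that $k(x,\theta_0,\eta)>0$ and $\varphi(x)\sigma_b(x,\eta)$ are the same in both media, for all $\eta$. So $\sigma_{b,1}=\phi\sigma_{b,2}$ everywhere, and
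\[
\tilde u(x,\eta):=\frac{u(x,\eta)}{\varphi(x)}=\frac{k(x,\theta_0,\eta)-\kappa(\eta)}{\varphi(x)\sigma_b(x,\eta)}
\]
is shared on $\Omega\times\bbS$. The transport equation reads
\[
\eta\cdot\nabla\tilde u+\varphi\sigma_b\aver{\tilde u}\tilde u=K\tilde u-(\sigma_a+\eta\cdot\nabla\log\varphi)\tilde u+F/\varphi.
\]
The left-hand side is shared at $(x,\eta)$, hence so is the right-hand side. Differentiate the latter along \eqref{eq:blob}, use \eqref{eq:bloblim}, and put $s=0$. It follows that the measure
\[
k(x,\theta',\eta)\,d\theta'-\big(\sigma_a(x,\eta)+\eta\cdot\nabla\log\varphi(x)\big)\delta_\eta
\]
gives the same value in both media to each function $\beta(\theta')k(x,\theta_0,\theta')$. These functions are dense in $C(\bbS)$. Comparing the absolutely continuous and the atomic parts proves \eqref{eq:gauge}. In particular $\nabla\log\phi$ extends continuously to $\overline\Omega$, and $\phi=1$ at the illuminated points by Proposition~\ref{prop:window}. If the $\sigma_{a,j}$ are even in $\theta$, then $\theta\cdot\nabla\log\phi$ is both even and odd, so $\phi\equiv1$.
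\end{proof}

\begin{remark}
Suppose that the detector readings agree for all small non-negative $f\in C_c(U)$, where $U\subset\Gamma_-$ is a non-empty open set over $G$. Defining $\cJ$ with these directions, we see from \eqref{eq:green} that $w$ is shared on $U$. Then Proposition~\ref{prop:window} and the isotropy in (A2) are not needed, and $\phi=1$ over $U$ by \eqref{eq:phi}. In particular, for positive $\sigma_b$ and $k$, the full albedo operator determines the direction dependent coefficients exactly up to \eqref{eq:gauge} with $\phi|_{\partial\Omega}=1$.
\end{remark}

\section{Media with vanishing coefficients}\label{sec:vanish}
When the absorption is isotropic and the detector is known, $\sigma_b$ and $k$ may vanish anywhere in the interior. The second case of (A3) includes diffuse illumination of the whole boundary with measurement of the total outgoing flux, and it imposes no positivity on $k$ at all.

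\begin{theorem}\label{thm:iso}
Let $n\ge2$ and assume \textup{(A1)--(A3)}. Let $\sigma_{a,j}$ and $\sigma_{b,j}$ depend on $x$ only, and let $g_j$ vanish outside $G$. If $\cM_1=\cM_2$, then
\begin{enumerate}
\item $\Omega_1=\Omega_2$, and $\cA_1f=\cA_2f$ for all small $f\in C_b(\Gamma_-)$;
\item $\sigma_{a,1}=\sigma_{a,2}$ and $\sigma_{b,1}=\sigma_{b,2}$;
\item $k_1=k_2$ everywhere if $n\ge3$, and on $\supp\sigma_b\times\bbS\times\bbS$ if $n=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $U$ as in Corollary~\ref{cor:domain}. The domains agree, hence so do the detectors, and we may replace $G$ with $\bbR^n$. By \eqref{eq:phi}, at each point where $\sigma_{b,1}(x)>0$ we have $\theta\cdot\nabla\log\phi(x)=\sigma_{a,1}(x)-\sigma_{a,2}(x)$ for an open set of $\theta$. Such a set does not lie in an affine hyperplane, so $\nabla\phi(x)=0$. The set where $\sigma_{b,1}>0$ contains a connected collar of $\partial\Omega$, and $\phi\to1$ at the initial points. Thus $\sigma_{b,1}=\sigma_{b,2}$ in this collar.

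Corollary~\ref{cor:end} now applies at both ends of the chords, for any $U$. The ends of the chords issuing from $y\in\partial\Omega$ form the open set of boundary points outside the tangent plane at $y$. Since $\partial\Omega$ is not contained in two hyperplanes, any two boundary points are joined by two consecutive chords. Applying the corollary twice, we reach $U=\Gamma_-$ and $\cO=\Omega\times\bbS$.

Letting $x$ tend to the boundary in Proposition~\ref{prop:local}, we see that $k-\sigma_bu$, and therefore $u$, is shared on $\Gamma_+$. All directions $(\dot f,0)$ are now available. So all derivatives of $\cA_1$ and $\cA_2$ at zero agree, which proves (1). At the end of a chord, \eqref{eq:phi} says that the X-ray transform of $\sigma_{a,1}-\sigma_{a,2}$ vanishes. Hence $\sigma_{a,1}=\sigma_{a,2}$. Since $\sigma_bE$ is shared, (2) follows. Proposition~\ref{prop:local} at $s=0$ gives $k_1=k_2$ over $\supp\sigma_b$.

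For $n\ge3$ we finish with a version of the single scattering argument of \cite{CS}, at $s=0$. Fix $(x_0,\eta)\in\Omega\times\bbS$. Take an even $a\in C_c(\bbR)$ with $\int a=1$, and $\psi\in C(\bbS)$ vanishing near $\pm\eta$. Let
\[
\dot f(x,\theta)=\eps^{-1}a\big(\operatorname{dist}(x_0,x+\bbR\theta)/\eps\big)\psi(\theta).
\]
Then \eqref{eq:decay} holds with $|x-x_0|$ in place of $|x|$, so $\|\varrho\|_{L^r}\to0$. At $y=x_0+\tau_+(x_0,\eta)\eta$, Lemma~\ref{lem:approx} gives
\[
h(y,\eta)\to\frac{E(y,\eta)}{E(x_0,\eta)}\int_\bbS\frac{k(x_0,\theta,\eta)E(x_0,\theta)\psi(\theta)}{\sqrt{1-(\theta\cdot\eta)^2}}\,d\theta.
\]
Both $h(y,\eta)$ and $E$ are the same in the two media, so $k_1=k_2$ by continuity.
\end{proof}

For $n=2$, part (1) reduces the recovery of $k$ outside $\supp\sigma_b$ to the linear planar problem of \cite{SU}, which we do not pursue.

Some scattering is clearly needed for a local source: if $k\equiv0$, the coefficients off the illuminated rays do not affect the data. The last proposition shows that the nonlinearity is needed as well, even near boundary points far from the source and the detector.

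\begin{proposition}\label{prop:sharp}
Let the medium be admissible, with $k>0$. In each of the following cases there is a positive kernel $\tilde k\ne k$ such that $(\Omega,\sigma_a,\sigma_b,\tilde k)$ is admissible and has the same data \eqref{eq:data}:
\begin{enumerate}
\item $\sigma_b\equiv0$;
\item $\Omega$ is strictly convex, and $\sigma_b$, $p$ and $g$ vanish for $x$ in a neighborhood of one boundary point.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The equation is linear, and $\cM(a)=\int_{\Gamma_-}wap\,d\xi$. By the proof of Lemma~\ref{lem:pos}, $\aver w>0$ on $\overline\Omega$. For small $\eps\ne0$ put
\[
\tilde k(x,\theta',\theta)=k(x,\theta',\theta)+\eps\Big(\theta_1-\frac{\aver{\theta_1w}(x)}{\aver w(x)}\Big).
\]
This kernel is positive and admissible. Since $\tilde K^tw=K^tw$, the function $w$ is unchanged.

(2) By strict convexity, the neighborhood contains a closed chord. Let $\psi(x,\theta)>0$ be smooth, constant along lines, not identically $1$, and equal to $1$ except on lines close to this chord. Then $\psi=1$ wherever $\sigma_b$, $p$ or $g$ can be non-zero, and in particular $\sigma_b\aver{\psi u}=\sigma_b\aver u$. Put
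\[
\tilde k(x,\theta',\theta)=k(x,\theta',\theta)\,\psi(x,\theta)/\psi(x,\theta'),
\]
a gauge transformation of the kind found in \cite{ST}. The operators $T_{\sigma_a}\tilde K$ and $T_{\sigma_a}K$ are conjugate. If $u$ solves \eqref{eq:rte} with $f=ap$, then $\psi u$ solves it with the kernel $\tilde k$, the same source and the same detector reading.
\end{proof}

\end{document}
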